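\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,tikz,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widetilde{O}}

\title{Finding Triangles in Segment Intersection Graphs\\ Without Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding a 3-cycle in the intersection graph of $n$ line segments in the plane. Chan (SODA 2023) solved it in $O(n^{1.408})$ time by combining biclique covers, a cycle-finding algorithm for sparse graphs, and fast matrix multiplication. We give an elementary proof of his theorem that uses none of these tools. It also improves the bound: our algorithm is deterministic and runs in $O(n\log^{O(1)}n)$ time. The main idea is that no segment cuts across the \emph{smallest} triangle formed by the input, and so two sides of that triangle can be found greedily.
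\end{abstract}

\section{Introduction}

Given $n$ line segments in the plane, a textbook sweep decides in $O(n\log n)$ time whether \emph{two} of them intersect~\cite{SH}. How hard is it to decide whether \emph{three} of them pairwise intersect? Such a triple is a 3-cycle in the \emph{intersection graph}, whose vertices are the segments and whose edges are the intersecting pairs. (From here on, ``triangle'' means a region of the plane.) A grid shows that this graph can have $\Omega(n^2)$ edges and no 3-cycle, so we cannot afford to list the edges.

\paragraph{Previous work.}
Kaplan et al.~\cite{KKMRSS} solved the analogous problem for disks in $O(n\log n)$ time. For segments, the first subquadratic algorithm is the title result of Chan's paper on small subgraphs in geometric intersection graphs~\cite[Theorem~4.7 with $k=3$]{Chan}. It takes $O(n^{1.408})$ time, and is still the bound quoted in recent work on girth~\cite{CY}. The proof has three layers:
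\begin{itemize}
\item A biclique cover reduces the problem to finding a 3-cycle in a graph with $\OO(n)$ edges.\footnote{We write $\OO(f)$ for $O(f\log^{O(1)}n)$.}
\item The algorithm of Alon, Yuster, and Zwick~\cite{AYZ} solves that problem in $\OO(n^{2\omega/(\omega+1)})$ time, where $\omega$ is the exponent of matrix multiplication.
\item The bound $\omega<2.376$ of Coppersmith and Winograd~\cite{CW}, or a later one, gives the exponent $1.408$.
\end{itemize}
The first two layers are short, but by themselves they give only the exponent $3/2$. The rest comes from the third, which is by far the deepest. The recently announced bound $\omega\le 9/4$~\cite{OAI} would lower the exponent to $18/13$, and even $\omega=2$ would give only $4/3$.

\paragraph{New result.}
We replace all three layers by a direct geometric argument, which finds a 3-cycle in $\OO(n)$ time (Theorem~\ref{thm:main}). This implies Chan's bound, and it is at least as good, up to logarithmic factors, as anything the reduction to sparse graphs could give. The simplification is in the proof as a whole: it involves no algebra and no auxiliary sparse graph, and it rests on three textbook data structures. Chan's reduction also applies to longer cycles, which we do not treat.

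\paragraph{Techniques.}
In Section~\ref{sec:color}, we either find a 3-cycle or split the input into a few classes of disjoint segments. That such a coloring \emph{exists} was known: McGuinness~\cite{McG} showed that $O(\log n)$ colors suffice (see also~\cite{FP,Suk}). By allowing $O(\log^3 n)$ colors, we get a short proof and a fast algorithm.

In Section~\ref{sec:rank}, we note that crossings between two classes can be decided by comparing ranks, so that orthogonal range searching applies. This idea comes from red/blue segment intersection, in particular from Palazzi and Snoeyink~\cite{PS}.

Section~\ref{sec:small} contains the main new step. We list $\OO(n)$ pairs of segments, one of which must extend to a 3-cycle if there is any. The hierarchy of slabs we use is the usual segment tree, as in~\cite{CEGS,Chan}. Choosing candidates by range minimum queries is an idea that Chan used for independent sets of boxes~\cite[Theorem~10.1]{Chan}.

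\section{Preliminaries}

Let $S$ be the set of segments. By adding isolated segments, we may assume that $n$ is a power of~2.

We build a binary tree of vertical \emph{slabs}. The root is the whole plane. A slab $\sigma$ with more than one endpoint is split by the vertical line $\ell_\sigma$ halfway between its two middle endpoints. Let $S_\sigma$ be the set of segments with an endpoint in $\sigma$. Then $\sum_\sigma |S_\sigma|=O(n\log n)$. A segment that meets $\sigma$ but has no endpoint in it \emph{spans} $\sigma$.

We assume general position: the endpoints have distinct $x$-coordinates, intersecting segments cross at a single point interior to both, no three segments share a point, and no crossing lies on a line $\ell_\sigma$. Appendix~\ref{app} removes this assumption.

A \emph{dyadic interval} is a set of integers of the form $[i2^j,(i+1)2^j-1]$. The \emph{blocks} of an interval of integers in $[0,n]$ are its maximal dyadic subintervals. There are $O(\log n)$ of them.

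We use the following standard facts~\cite{book}, for inputs of size $N\le n$.
\begin{itemize}
\item \emph{Range trees.} For $N$ points in a constant dimension, we can build in $\OO(N)$ time a family of subsets of total size $\OO(N)$, such that the points in any query box form a union of $\OO(1)$ of the subsets, found in $\OO(1)$ time. In particular, we can find the point of minimum weight in a box in $\OO(1)$ time.
\item \emph{Envelopes.} The lower envelope of $N$ lines can be built in $\OO(N)$ time and evaluated in $\OO(1)$ time.
\item \emph{Plane sweep.} Given $N$ disjoint segments and $N$ points, we can find the segment directly below each point in $\OO(N)$ total time.
\end{itemize}

\section{Technique 1: Coloring}\label{sec:color}

We start with the crossings on one side of a line.

\begin{lemma}\label{lem:side}
Given $m$ segments crossing a vertical line $\ell$, in $\OO(m)$ time we can either find a $3$-cycle, or color them with $O(\log n)$ colors so that no two segments of the same color cross to the right of $\ell$.
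\end{lemma}
\begin{proof}
Identify the segments with $0,\ldots,m-1$, from bottom to top along $\ell$. Draw an arrow $s\to t$ if $s$ and $t$ cross to the right of $\ell$ and $s$ ends first.

If $s\to t$ and $s\to t'$ with $t'<s<t$, then the three segments are in reverse order where $s$ ends, so they form a 3-cycle. Otherwise, let $U$ be the set of segments having an arrow to a higher number. All arrows within $U$ go up, and all arrows within its complement go down. We use separate colors for the two sets. By symmetry, it suffices to color $U$, and we ignore all other segments.

Let $f(s)$ be the highest $t$ with $s\to t$, or $s$ itself if there is none. Let $J(s)$ be the smallest dyadic interval containing $s$ and $f(s)$. \emph{Mark} $s$ if $s\to t$ for some $t$ with $|J(t)|=|J(s)|$. The color of $s$ consists of $|J(s)|$ and whether $s$ is marked.

Suppose that $s\to u$ for two segments of the same color. Then $s$ is marked, hence so is $u$, and $u\to w$ for some $w$ with $|J(w)|=|J(u)|$. Since $s<u\le f(s)$, we have $u\in J(s)$, and so $J(u)=J(s)$. Likewise $J(w)=J(u)$. This common interval has more than one element, so $w$ lies in its lower half and $v:=f(s)$ in its upper half. Thus $s<u<w<v$. Where $s$ ends, it is above $v$, and there are two cases:
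\begin{itemize}
\item {\sc Case 1:} $s$ is also above $w$ there. Then $s$ crosses $w$, and $s,u,w$ form a 3-cycle.
\item {\sc Case 2:} $s$ is below $w$ there. Then $w$ has already crossed $v$. As arrows go up, $w\to v$, so $v$ ends after $w$, which ends after $u$. Where $u$ ends, it is above $w$, which is above $v$. Hence $u$ crosses $v$, and $u,w,v$ form a 3-cycle.
\end{itemize}

Up to symmetry, every step above, including the search for an arrow within a color, is a query of one kind: given $s$, find the highest $t>s$ in a fixed subset that ends after $s$ and passes below the right endpoint of $s$. A range tree on the numbers and right ends, with a lower envelope for each of its subsets, tests in $\OO(1)$ time whether such a $t$ exists in a given interval. Binary search finds the highest.
\end{proof}

\begin{lemma}\label{lem:color}
In $\OO(n)$ time we can either find a $3$-cycle, or partition $S$ into $O(\log^3 n)$ \emph{classes} of pairwise disjoint segments. Each class can be ranked so that $s$ has smaller rank than $t$ whenever $s$ is below $t$ on some vertical line, or $s$ is entirely to the left of $t$.
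\end{lemma}
\begin{proof}
The \emph{home} of a segment is the highest slab $\sigma$ such that $\ell_\sigma$ crosses it. A segment lies inside its home. Apply Lemma~\ref{lem:side} and its mirror image to the segments of each home. A class is specified by the depth of the home and the two colors. Distinct homes of equal depth do not overlap, so the members of a class are disjoint. Rank them by home from left to right, and within a home $\sigma$ from bottom to top along $\ell_\sigma$.
\end{proof}

\section{Technique 2: Comparing Ranks}\label{sec:rank}

A \emph{piece} is the part of a segment inside a slab (possibly the root). It inherits the class and rank of the segment.

\begin{lemma}\label{lem:query}
Let $U,V,V'$ be sets of $N$ pieces in total, taken from one slab and from three different classes, one class per set. Let each piece of $U$ carry $O(1)$ real weights. After $\OO(N)$ preprocessing time, we can answer the following query in $\OO(1)$ time: among the pieces of $U$ that cross a given $v\in V$ (and, optionally, a given $v'\in V'$) and whose weights lie in given intervals, find one that minimizes a given weight.
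\end{lemma}
\begin{proof}
For a point $p$, let $\rho_U(p)$ be the rank of the piece of $U$ directly below $p$, or $-\infty$ if there is none. A piece $u\in U$ that meets the vertical line through $p$ passes below $p$ iff its rank is at most $\rho_U(p)$. By plane sweep, compute $\rho_U$ at the endpoints of $V$, and similarly $\rho_V$ at the endpoints of $U$.

Two pieces $u$ and $v$ cross iff their $x$-ranges overlap and their vertical order differs at the two ends of the overlap. Each end of the overlap comes from an endpoint of $u$ or of $v$. So crossing is a fixed Boolean combination of comparisons between five numbers attached to $u$ (its rank, and the $x$-coordinates and $\rho_V$-values of its endpoints) and the five corresponding numbers attached to $v$. The same holds for $v'$. A query is therefore a union of $O(1)$ boxes in a constant dimension, and a range tree answers it.
\end{proof}

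\section{Technique 3: The Smallest Triangle}\label{sec:small}

Every 3-cycle bounds a triangle. Let $T$ be one of minimum area. Say that a segment \emph{cuts across} $T$ if it has a point in the interior of $T$ lying between two of its points that are not in the interior of $T$.

\begin{lemma}\label{lem:cut}
No segment of $S$ cuts across $T$.
\end{lemma}
\begin{proof}
It would cross two sides of $T$, and would bound a smaller triangle with them.
\end{proof}

\begin{theorem}\label{thm:main}
Given $n$ line segments in $\R^2$, we can find a $3$-cycle in their intersection graph, or report that there is none, in $\OO(n)$ deterministic time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:color}, and stop if it finds a 3-cycle. Suppose that $T$ exists, and let $a^*,b^*,c^*$ be the segments that bound it. Let $\sigma$ be the lowest slab that contains $T$ and an endpoint of each of $a^*,b^*,c^*$. It is not a leaf. Write $\ell=\ell_\sigma$, and let $\sigma_L,\sigma_R$ be its children.

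We guess $\sigma$, the classes $A,B,C$ of $a^*,b^*,c^*$, and which of the cases below holds; that is, we try all choices. We keep only the members of $A,B,C$ that are in $S_\sigma$. For each guess, we generate $\OO(|S_\sigma|)$ \emph{candidate} pairs of crossing segments from two of the classes. For each candidate, we ask for a segment of the third class that crosses both. Any answer gives a 3-cycle. Every selection made below is one query of Lemma~\ref{lem:query}, so the total time is $O(\log^9 n)\cdot\sum_\sigma\OO(|S_\sigma|)=\OO(n)$. It remains to choose the candidates so that, for the right guess, one of them succeeds.

\begin{itemize}
\item {\sc Case 1:} $T$ lies in a child $\tau$ of $\sigma$.
By the choice of $\sigma$, one of the three segments spans $\tau$; call it $a^*$. Keep only the members of $A$ that span $\tau$. Pair each $s\in B\cup C$ with the lowest member of $A$ that crosses it inside $\tau$, if there is one.

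The members of $A$ that cross $s$ inside $\tau$ form an interval in the bottom-to-top order. The intervals of $b^*$ and $c^*$ both contain $a^*$, so one of them contains the lowest element of the other. That element crosses both $b^*$ and $c^*$, and it was paired with one of them.

\item {\sc Case 2:} $\ell$ passes through $T$.
Let $p,q,r$ be the vertices of $T$ from left to right. We may assume that $\ell$ separates $p$ from $q$ and that $q$ is above $pr$, by running the algorithm on all four mirror images of the input (the slabs are mirrored with it). Name the segments so that $a^*,b^*,c^*$ contain $pr,pq,qr$ respectively. See Figure~\ref{fig}.

Keep only the members of $A$ and $B$ that cross $\ell$, and identify them with $0,\ldots,m-1$ from bottom to top along $\ell$. Then $a^*<b^*$. Since the members of $A$ are disjoint,
\begin{equation}\label{eq:low}
\text{every $a\in A$ with $a\le a^*$ stays on or below $a^*$ over the $x$-range of $T$.}
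\end{equation}
In particular, such an $a$ avoids the interior of $T$.

For $b\in B$, let $g(b)$ be the lowest member of $A$ that crosses $b$ in $\sigma_L$. For $c\in C$, let $h(c)$ be the lowest member of $A$ that crosses $c$ in $\sigma_R$. If there is none, the value is $\infty$. We generate candidates by two rules:
\begin{enumerate}
\item[(i)] For each $b\in B$ and each block $[i,j]$ of $[g(b),b-1]$, pair $b$ with the $c\in C$ of minimum rank that crosses $b$ in $\sigma_R$, has smaller slope than $b$, and has $h(c)\le i$.
\item[(ii)] For each $c\in C$ and each block $[i,j]$ of $[h(c),m-1]$, pair $c$ with the lowest $b\in B$ that crosses $c$ in $\sigma_R$ and has $b>j$ and $g(b)\le i$.
\end{enumerate}
We claim that $(b^*,c^*)$ is a candidate. Both $[g(b^*),b^*-1]$ and $[h(c^*),m-1]$ contain $a^*$. Let $[i,j]$ be the largest dyadic interval that contains $a^*$ and lies in both. Its parent fails to lie in one of them, so $[i,j]$ is a block of that one.

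\emph{Suppose that it is a block of $[g(b^*),b^*-1]$.} Then $c^*$ qualifies under rule~(i) for $b^*$. Let $c$ be any other qualifying segment. If $c$ crosses $b^*$ before $q$, it enters $T$ there. Between $\ell$ and that crossing, $c$ is above $b^*$ and hence above $a^*$. As $h(c)\le i\le a^*$, it follows from~\eqref{eq:low} that $c$ meets the segment $h(c)$ only later, at a point outside the interior of $T$. So $c$ cuts across $T$, contradicting Lemma~\ref{lem:cut}. Thus $c$ crosses $b^*$ after $q$. Now either $c$ is entirely to the right of $c^*$, or both meet a vertical line between their crossings with $b^*$, on which $c$ is above $c^*$. Either way $c$ has the larger rank, and rule~(i) picks $c^*$.

\emph{Suppose that it is a block of $[h(c^*),m-1]$.} Then $b^*$ qualifies under rule~(ii) for $c^*$. A lower qualifying segment $b$ would have $a^*\le j<b<b^*$, so it would cross $\ell$ in the interior of $T$. To the left of $\ell$ it meets $g(b)\le i\le a^*$, and to the right it meets $c^*$. Neither point is in the interior of $T$, so $b$ would cut across $T$. Thus rule~(ii) picks $b^*$.\qedhere
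\end{itemize}
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!10] (-1.5,0)--(1.5,2)--(3.5,0)--cycle;
\draw[dotted] (0,-1.3)--(0,2.7) node[above]{$\ell$};
\draw[thick] (-3,0)--(5,0) node[right]{$a^*$};
\draw[thick] (-3,-1)--(2.25,2.5) node[right]{$b^*$};
\draw[thick] (4.7,-1.2)--(1,2.5) node[left]{$c^*$};
\draw (1,-0.4)--(-3,-0.4) node[left]{$g(b^*)$};
\draw (-1,-0.8)--(5,-0.8) node[right]{$h(c^*)$};
\draw[dashed] (0.3,1.8)--(1.6,0.5);
\node[above] at (-1.6,0) {$p$};
\node[above] at (1.5,2.08) {$q$};
\node[above] at (3.6,0) {$r$};
\node at (2.3,0.5) {$T$};
\end{tikzpicture}
\caption{Case 2. A segment that enters $T$ before $q$ (dashed) must end inside $T$, so it cannot reach $a^*$ or any lower member of $A$.}\label{fig}
\end{figure}

\section{Final Remarks}

We have made no attempt to reduce the number of logarithmic factors, which is large. We close with two questions.
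\begin{itemize}
\item \emph{Optimal time.} Can a 3-cycle be found in $O(n\log n)$ time, as for disks? The number of classes in Lemma~\ref{lem:color} cannot be made constant~\cite{PKKLMTW}.
\item \emph{Other patterns.} Lemma~\ref{lem:color} gives up as soon as it sees any 3-cycle, so it does not help with trichromatic 3-cycles, 4-cliques, or longer cycles. Can 4-cliques or 5-cycles also be found in near-linear time?
\end{itemize}

\appendix
\section{Appendix: Degenerate Inputs}\label{app}

Rotate the plane so that no segment is vertical, and lengthen each segment at both ends by an infinitesimal $\delta$ (a single point becomes a short horizontal segment). The intersection graph is unchanged. Two intersecting segments now either cross properly or overlap along a common line in more than one point.

Group the segments by supporting line, and scan each group in order of left endpoints. If a left endpoint lies in two earlier segments, we have a 3-cycle. Otherwise, each segment overlaps at most one earlier segment. Change its slope by $\pm\eps$, for an infinitesimal $\eps\ll\delta$, keeping its $x$-range. If it overlaps no earlier segment, tilt it about its midpoint. If it does, use the sign opposite to that of the earlier segment, and shift it vertically so that the two cross in the middle of their common $x$-range.

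All displacements are $O(\eps)$, so proper crossings persist and disjoint segments stay disjoint. The graph is again unchanged, and every intersection is now a proper crossing. Any sufficiently small further perturbation therefore preserves the graph, and standard symbolic perturbation~\cite{EM} gives general position. The new coordinates are polynomials of constant degree in $\delta$ and $\eps$, so each geometric test still takes constant time.

{\small
\begin{thebibliography}{99}
\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick. Finding and counting given length cycles. \emph{Algorithmica}, 17:209--223, 1997.
\bibitem{book} M. de Berg, O. Cheong, M. van Kreveld, and M. Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.
\bibitem{Chan} T. M. Chan. Finding triangles and other small subgraphs in geometric intersection graphs. In \emph{Proc.\ SODA}, pages 1777--1805, 2023. arXiv:2211.05345.
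\bibitem{CY} T. M. Chan and Y. Yu. Computing the girth of a segment intersection graph. arXiv:2603.21585, 2026.
\bibitem{CEGS} B. Chazelle, H. Edelsbrunner, L. J. Guibas, and M. Sharir. Algorithms for bichromatic line-segment problems and polyhedral terrains. \emph{Algorithmica}, 11:116--132, 1994.
\bibitem{CW} D. Coppersmith and S. Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.}, 9:251--280, 1990.
\bibitem{EM} H. Edelsbrunner and E. P. M\"ucke. Simulation of simplicity: A technique to cope with degenerate cases in geometric algorithms. \emph{ACM Trans.\ Graph.}, 9:66--104, 1990.
\bibitem{FP} J. Fox and J. Pach. Coloring $K_k$-free intersection graphs of geometric objects in the plane. \emph{European J. Combin.}, 33:853--866, 2012.
\bibitem{KKMRSS} H. Kaplan, K. Klost, W. Mulzer, L. Roditty, P. Seiferth, and M. Sharir. Triangles and girth in disk graphs and transmission graphs. In \emph{Proc.\ ESA}, 2019. arXiv:1907.01980.
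\bibitem{McG} S. McGuinness. Colouring arcwise connected sets in the plane I. \emph{Graphs Combin.}, 16:429--439, 2000.
\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{https://github.com/openai/math}, October 2026.
\bibitem{PS} L. Palazzi and J. Snoeyink. Counting and reporting red/blue segment intersections. Technical Report TR-93-32, University of British Columbia, 1993.
\bibitem{PKKLMTW} A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W. T. Trotter, and B. Walczak. Triangle-free intersection graphs of line segments with large chromatic number. \emph{J. Combin.\ Theory Ser.\ B}, 105:6--10, 2014.
\bibitem{SH} M. I. Shamos and D. Hoey. Geometric intersection problems. In \emph{Proc.\ FOCS}, pages 208--215, 1976.
\bibitem{Suk} A. Suk. Coloring intersection graphs of $x$-monotone curves in the plane. \emph{Combinatorica}, 34:487--505, 2014.
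\end{thebibliography}
}

\end{document}
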